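# A short proof of the Robert–Simatos theorem on empty bins in a Yule environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throw $n$ exponentially distributed balls into the bins cut out by the split times of a Yule process. Robert and Simatos proved that the rescaled indices of the empty bins converge to a mixed Poisson process. We give a short, elementary proof. In a suitable construction of the model, one union bound replaces the occupancy numbers by conditionally independent geometric variables. The same argument proves their theorem on the bin probabilities, and the extension to bins with $k$ balls that they stated without proof.

## 1. The theorem

Fix $\rho>0$. Let $0=t_0<t_1<t_2<\cdots$ be the split times of a Yule process, so that the increments $t_i-t_{i-1}$ are independent and exponential with rate $i$. Bin $i$ is the interval $(t_{i-1},t_i]$. The positions of the balls are i.i.d. exponential variables with rate $\rho$, independent of $(t_i)$. Thus, given $(t_i)$, the balls fall independently, each landing in bin $i$ with probability
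$$P_i=e^{-\rho t_{i-1}}-e^{-\rho t_i}.$$

Let $K_{n,i}$ be the number of balls in bin $i$ after $n$ throws. Let $W=\lim_{i\to\infty} i e^{-t_i}$, which is the variable $W_\infty$ of [RS]. We check below that this limit exists and is standard exponential. Put
$$a_n=n^{1/(\rho+2)},\qquad \mu_w(dx)=\frac{x^{\rho+1}}{\rho\,w^{\rho}}\,dx\quad\text{on }\mathbb R_+=[0,\infty),$$
and define the point processes
$$\mathcal N_{k,n}=\sum_{i\ge1:\ K_{n,i}=k}\delta_{i/a_n},\qquad 
\mathcal P_n=\sum_{i\ge1}\delta_{(i/a_n,\;nP_i)}.$$
We write $\mathcal N(g)=\int g\,d\mathcal N$, and $C_c^+$ for the non-negative continuous functions with compact support.

**Theorem.** *Let $\rho>0$.*

*(a) For all $r\ge1$ and $g_0,\dots,g_{r-1}\in C_c^+(\mathbb R_+)$,*
$$\lim_{n\to\infty}\mathbb E\exp\Big(-\sum_{k=0}^{r-1}\mathcal N_{k,n}(g_k)\Big)
=\mathbb E\exp\Big(-\sum_{k=0}^{r-1}\int(1-e^{-g_k})\,d\mu_W\Big).\tag{1}$$

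*(b) For all $f\in C_c^+(\mathbb R_+^2)$,*
$$\lim_{n\to\infty}\mathbb E\exp\big(-\mathcal P_n(f)\big)
=\mathbb E\exp\Big(-\iint(1-e^{-f(x,y)})\,\mu_W(dx)\,dy\Big).\tag{2}$$

*Both limits also hold conditionally on $W$.*

Point processes converge in distribution to a given point process, for the vague topology, exactly when their Laplace functionals converge to its Laplace functional on $C_c^+$ [Re, Proposition 3.19]. So (a) says that the processes $\mathcal N_{k,n}$, $k\geq 0$, converge jointly. Given $W$, their limits are independent Poisson processes with intensity $\mu_W$. Part (b) says that $\mathcal P_n$ converges to a process which, given $W$, is Poisson with intensity $\mu_W(dx)\,dy$.

### Previous work

The case $r=1$ of (a), which describes the empty bins, is the main theorem of Robert and Simatos [RS, Theorem 2]. Part (b) is their Theorem 1. They state (a) for general $r$ without proof.

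The only earlier proof I know of is theirs. It has four stages:

1. A planar Poisson limit theorem for independent variables (their Proposition 1).
2. A three-step decoupling argument that yields (b). It uses two auxiliary point processes, a cutoff at index $a_n/\log n$, a truncation of $t_{\lfloor\rho\rfloor}$, and exponential moment estimates.
3. An extension of (b) to test functions without compact support (their Proposition 3).
4. A computation for a Poisson number of balls, followed by de-Poissonization.

They identify conditioning on $W$ as the main obstacle to a simple proof by Poisson approximation.

### What is new

The contribution is the proof. It conditions on $W$ at the outset and derives (a) directly, without passing through (b). One short lemma replaces both the decoupling and the de-Poissonization. No cutoff, moment estimate or extension to non-compact supports is needed. The proof also gives the case of general $r$, the conditional statement, and the coupling (6) of the unscaled occupancy numbers.

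The two constructions used are classical. The first is Kendall's representation of the Yule process [Ke], which we verify in full; see [PY, §2.3] for an account in the context of another occupancy problem. The second is the embedding of the throws in a Poisson process, as in Karlin [Ka] and Holst [H1]. Holst [H2] applied it with random probabilities. The principle behind the lemma, that a small perturbation affects only points near a threshold, appears in Ilienko's work on coupon collecting [I]. Formula (3) is an exact version of the heuristic expression for $P_i$ in [RS, §2].

Apart from calculus, the proof uses only the strong law of large numbers and the following basic fact [Ki, Chapters 2 and 5]. Superpose independent Poisson processes whose rates $p_1,p_2,\dots$ sum to $1$, and label each point by the process it came from. The result is a unit-rate Poisson process, and its successive labels are i.i.d. with law $(p_i)$.

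## 2. Proof

### Step 1. Construct the bins

Let $W,E_1,E_2,\dots$ be independent standard exponential variables, and set
$$S_0=W,\qquad S_i=W+E_1+\dots+E_i,\qquad t_i=\log(S_i/W).$$
We check that these are Yule split times. The vector $(S_0,\dots,S_m)$ has density $e^{-s_m}$ on $0<s_0<\dots<s_m$. Substitute $s_i=we^{u_i}$, with $u_0=0$, and integrate out $w$. The density of $(t_1,\dots,t_m)$ on $0<u_1<\dots<u_m$ is then
$$e^{u_1+\dots+u_m}\int_0^\infty w^m\exp(-we^{u_m})\,dw
=m!\,e^{u_1+\dots+u_m-(m+1)u_m}
=\prod_{i=1}^m i\,e^{-i(u_i-u_{i-1})},$$
as required.

By the strong law, $S_i/i\to1$ almost surely. Hence $ie^{-t_i}\to W$, in agreement with the definition of $W$ in Section 1, and $\sum_iP_i=1$. By the mean value theorem, there is $\sigma_i\in(S_{i-1},S_i)$ such that
$$P_i=W^\rho\big(S_{i-1}^{-\rho}-S_i^{-\rho}\big)=\frac{\rho\,W^\rho E_i}{\sigma_i^{\rho+1}},
\qquad\text{and}\qquad \frac{\sigma_i}{i}\to1\ \text{ a.s.}\tag{3}$$

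The $E_i$ here are not the variables $i(t_i-t_{i-1})$ used in [RS]. Those determine $W$, whereas ours are independent of it.

### Step 2. Construct the balls

Let $\xi_1,\xi_2,\dots$ be independent, right-continuous, unit-rate Poisson counting processes, independent of $W$ and $(E_i)$. Drop a ball into bin $i$ at each jump of $s\mapsto\xi_i(sP_i)$. By the superposition fact, given the bins, balls arrive at unit rate and choose their bins independently with law $(P_i)$. Writing $\tau_n$ for the arrival time of the $n$th ball, we may therefore take
$$K_{n,i}=\xi_i(\tau_nP_i),\qquad\text{where}\qquad \frac{\tau_n}{n}\to1\ \text{ a.s.}\tag{4}$$
This represents the model with exactly $n$ balls.

Since $W$ is independent of $(E_i,\xi_i)_{i\ge1}$, conditioning on $W=w$ just means replacing $W$ by $w$ in the construction. Relations (3) and (4) remain true. **From now on, $W=w>0$ is a constant.** It suffices to prove (1) and (2) in this setting, since bounded convergence then allows us to integrate over $w$.

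Define
$$\lambda_{n,i}=\frac{i^{\rho+1}}{\rho\,w^\rho\,n}=\frac1{a_n}\cdot\frac{(i/a_n)^{\rho+1}}{\rho\,w^\rho},
\qquad Y_{n,i}=\frac{E_i}{\lambda_{n,i}}.\tag{5}$$
For each $n$, the variables $Y_{n,i}$ are independent and exponential with rates $\lambda_{n,i}$. The next step shows that they can stand in for both $\tau_nP_i$ and $nP_i$.

### Step 3. One union bound

**Lemma.** *Let $s_n$ be any positive random variables with $s_n/n\to1$ almost surely. Let $T_1,T_2,\dots$ be positive random variables with a common finite mean $c$, with $T_i$ independent of $E_i$ for each $i$. Fix $L>0$. Then, with probability tending to $1$,*
$$s_nP_i<T_i\iff Y_{n,i}<T_i\qquad\text{for all } i\le La_n.$$

*Proof.* Let $D_n$ be the set of indices $i\le La_n$ at which the equivalence fails, and fix $\varepsilon>0$. By (3) and (5), the left-hand inequality reads $Y_{n,i}<R_{n,i}T_i$, where
$$R_{n,i}=\frac n{s_n}\Big(\frac{\sigma_i}{i}\Big)^{\rho+1}.$$
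So if $i\in D_n$, then $Y_{n,i}$ lies between $T_i$ and $R_{n,i}T_i$.

Almost surely, there is a finite $j$ such that $|R_{n,i}-1|\le\varepsilon$ for all $n,i\ge j$. None of the finitely many $i<j$ belongs to $D_n$ once $n$ is large, because $s_nP_i\to\infty$ and $Y_{n,i}\to\infty$ for fixed $i$. Hence, almost surely, the event
$$A_n=\big\{\,|Y_{n,i}-T_i|\le\varepsilon T_i\ \text{ for all } i\in D_n\big\}$$
occurs for all large $n$. In particular, $\mathbb P(A_n)\to1$.

The variable $Y_{n,i}$ is independent of $T_i$, and its density is at most $\lambda_{n,i}$. Thus $\mathbb P(|Y_{n,i}-T_i|\le\varepsilon T_i)\le2\varepsilon c\,\lambda_{n,i}$, and
$$\mathbb P(D_n\ne\emptyset)\le\mathbb P(A_n^c)+2\varepsilon c\sum_{i\le La_n}\lambda_{n,i}
\le o(1)+2\varepsilon c\,\frac{L^{\rho+2}}{\rho\,w^\rho}.$$
Let $n\to\infty$, and then $\varepsilon\to0$. ∎

### Step 4. Proof of (a)

Choose $L$ so that every $g_k$ vanishes outside $[0,L]$, and put $G_{n,i}=\xi_i(Y_{n,i})$. For each $n$, these variables are independent and geometric: with $\lambda=\lambda_{n,i}$ and $k\ge 0$ fixed,
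$$\mathbb P(G_{n,i}=k)=\int_0^\infty\lambda e^{-\lambda y}\,\frac{e^{-y}y^k}{k!}\,dy
=\frac{\lambda}{(1+\lambda)^{k+1}}=\lambda+O(\lambda^2).$$

For each $k=1,\dots,r$, apply the lemma with $s_n=\tau_n$ and with $T_i$ the $k$th jump time of $\xi_i$, which has mean $k$. By (4), the equivalence in the lemma becomes $K_{n,i}<k\iff G_{n,i}<k$. Therefore
$$\mathbb P\Big(\min(K_{n,i},r)=\min(G_{n,i},r)\ \text{ for all } i\le La_n\Big)\longrightarrow1.\tag{6}$$

We may thus replace $K_{n,i}$ by $G_{n,i}$ in the expectation on the left of (1), with an error $o(1)$. By independence, the resulting expectation is
$$\prod_{i\le La_n}\Big(1-\sum_{k=0}^{r-1}\mathbb P(G_{n,i}=k)\big(1-e^{-g_k(i/a_n)}\big)\Big).\tag{7}$$
Uniformly in $i\le La_n$ we have $\lambda_{n,i}=O(1/a_n)$, so the logarithm of (7) equals
$$-\sum_{k=0}^{r-1}\ \sum_{i\le La_n}\lambda_{n,i}\big(1-e^{-g_k(i/a_n)}\big)+O(1/a_n).$$
By (5), the inner sum is a Riemann sum converging to $\int(1-e^{-g_k})\,d\mu_w$. This proves (a), and in particular the theorem on empty bins. ∎

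### Step 5. Proof of (b)

Fix $h>0$, and first consider a function of the form
$$f(x,y)=\sum_{k=0}^{r-1}g_k(x)\,\mathbf 1\{kh\le y<(k+1)h\},\qquad g_k\in C_c^+(\mathbb R_+).\tag{8}$$
Apply the lemma with $s_n=n$ and $T_i=kh$, for $k=1,\dots,r$. With probability tending to $1$, it gives $\mathcal P_n(f)=\sum_i f(i/a_n,Y_{n,i})$.

The variables $\lfloor Y_{n,i}/h\rfloor$ are independent, and with $\lambda=\lambda_{n,i}$,
$$\mathbb P\big(\lfloor Y_{n,i}/h\rfloor=k\big)=e^{-\lambda kh}(1-e^{-\lambda h})=h\lambda+O(\lambda^2).$$
Using them in place of $G_{n,i}$ in (7), we obtain
$$\mathbb E\,e^{-\mathcal P_n(f)}\longrightarrow\exp\Big(-h\sum_{k=0}^{r-1}\int(1-e^{-g_k})\,d\mu_w\Big).$$
This is (2) for functions of the form (8).

Now let $f\in C_c^+(\mathbb R_+^2)$. Take $g_k(x)$ to be the minimum, respectively the maximum, of $f(x,\cdot)$ on $[kh,(k+1)h]$. By uniform continuity, this gives functions $f_h^-\le f\le f_h^+$ of the form (8), which converge uniformly to $f$ as $h\to0$. For $h\le1$ they vanish outside a fixed compact set. Since
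$$\mathbb E\,e^{-\mathcal P_n(f_h^+)}\le\mathbb E\,e^{-\mathcal P_n(f)}\le\mathbb E\,e^{-\mathcal P_n(f_h^-)},$$
letting $n\to\infty$ and then $h\to0$ proves (2). ∎

## 3. The explicit form of the limit

We return to random $W$. Since
$$\mu_W([0,x])=\frac{x^{\rho+2}}{\rho(\rho+2)W^\rho},$$
the limit of the empty-bin process $\mathcal N_{0,n}$ can be realized as the set of points
$$W^{\rho/(\rho+2)}\,\gamma_j^{1/(\rho+2)},\qquad j\ge1,$$
where $(\gamma_j)$ is a Poisson process of rate $1/(\rho(\rho+2))$, independent of $W$. This is the second formulation in [RS, Theorem 2]. The arXiv version prints the rate as $[\rho(\rho+2)]^{-1/(\rho+2)}$; the value above is the one that agrees with its Laplace functional.

In particular, the index $\nu_n$ of the first empty bin satisfies
$$\lim_{n\to\infty}\mathbb P\big(\nu_n\ge x\,n^{1/(\rho+2)}\big)
=\int_0^\infty\exp\Big(-w-\frac{x^{\rho+2}}{\rho(\rho+2)w^\rho}\Big)\,dw,\qquad x\ge0,$$
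which is [RS, Corollary 1]. The asymptotics of expected counts in [RS, §5] are separate results and are not treated here.
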